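\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}[te]{Claim}
\newtheorem{rem}[te]{Remark}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm} }
\def\X{{\mathbb X}}
\def\PX{{\mathbb P}({\mathbb X})}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CL{{\mathcal L}}
\def\CT{{\mathcal T}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\rk}{rk}
\def\eq{^{\rm eq}}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf MAXIMAL CHAINS OF COPIES AND STABILITY OF\\[1mm]
COUNTABLE ULTRAHOMOGENEOUS STRUCTURES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
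\end{center}

\begin{abstract}
\noindent
For every countable ultrahomogeneous structure $\X$ of a finite relational language we determine the order types of maximal chains in $\la \PX\cup\{\emptyset\},\subset\ra$, where $\PX$ is the set of copies of $\X$ inside $\X$. The dividing line is stability. If $\X$ is stable, they are the types of compact nowhere dense sets of reals with a non-isolated minimum. If $\X$ is unstable, they are the types of all compact sets of reals with a non-isolated minimum, unless $\X$ has no maximal proper copy, in which case only $[0,1]$ occurs. For infinite languages we give an exact criterion for all maximal chains to be Boolean, and show that it differs from stability even for $\omega$-categorical structures.

\noindent
{\sl 2020 Mathematics Subject Classification}: 03C15, 03C45, 03C50, 06A05, 06A06.\\
{\sl Keywords}: ultrahomogeneous structure, isomorphic substructure, maximal chain, stability, Graham--Rothschild theorem.
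\end{abstract}

\section{Introduction}\label{S1}
A {\it copy} of a relational structure $\X$ is a subset of its domain $X$ which induces a substructure isomorphic to $\X$. The set $\PX$ of copies is ordered by inclusion, and one can ask which properties of $\X$ are visible in the maximal chains of $\la\PX\cup\{\emptyset\},\subset\ra$. We call these the {\it maximal chains of} $\X$.

Kurili\'c and Kuzeljevi\'c \cite{KK1}, extending a theorem of Kurili\'c on the rational line \cite{K1}, described the maximal chains of countable ultrahomogeneous partial orders. Their order types are those of the compact sets of reals with a non-isolated minimum, except for the antichain, where only the nowhere dense sets occur. The same two classes appear for ultrahomogeneous graphs \cite{KK2}, and the larger one for the random hypergraphs \cite{Kuz}. These results are proved structure by structure, using the classifications of Schmerl and of Lachlan and Woodrow for partial orders and graphs. The closest general result is that strong amalgamation yields all the nowhere dense types \cite{KK3}. It does not say when other types occur. Our main result answers this for all finite languages.

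\begin{te}\rm\label{T1}
Let $\X$ be a countable ultrahomogeneous structure of a finite relational language. A linear order is isomorphic to a maximal chain of $\X$ iff it is isomorphic to

(I) a compact nowhere dense set $K\subset\R$ with $\min K$ non-isolated, if $\X$ is stable;

(II) a compact set $K\subset\R$ with $\min K$ non-isolated, if $\X$ is unstable and has a maximal proper copy;

(III) the interval $[0,1]$, if $\X$ is unstable and has no maximal proper copy.

\noindent
In particular, $\X$ is unstable iff it has a maximal chain isomorphic to $[0,1]$.
\end{te}

Under strong amalgamation each set $X\setminus\{x\}$ is a copy, so (II) covers all unstable structures with this property. An ultrahomogeneous partial order other than the antichain contains an infinite chain, and it has a maximal proper copy, obtained by deleting one point or one finite maximal antichain. So Theorem \ref{T1} contains the main theorem of \cite{KK1}. Case (III) occurs for the dense meet-tree (Remark \ref{R1}).

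The proof passes through a criterion valid in all countable languages. It uses a transfinite sequence of closure operators defined in Section \ref{S3}.

\begin{te}\rm\label{T2}
For a countable ultrahomogeneous structure $\X$ of an at most countable relational language, with $\PX\neq\{X\}$, the following are equivalent:

(a) all maximal chains of $\X$ are Boolean;

(b) no maximal chain of $\X$ is isomorphic to $[0,1]$;

(c) $\X$ is Skolem analysable.
\end{te}

Finiteness of the language in Theorem \ref{T1} cannot be weakened to $\omega$-categoricity: some totally categorical structure has all the chains listed in (II) (Remark \ref{R2}).

Section \ref{S2} reduces the construction of chains to two building blocks, and Theorem \ref{T2} is proved in Section \ref{S3}. Stable structures are treated in Section \ref{S4}. The main work is in Section \ref{S5}, where we show that in a finite language Skolem analysability implies stability.

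A {\it jump} in a linear order is a pair $a<b$ with nothing in between. A complete linear order is {\it Boolean} iff every interval $[a,b]$ with $a<b$ contains a jump. For a compact set of reals this means that it is nowhere dense. The symbol $\subset$ allows equality. We will use the following facts.

\begin{fac}\rm\label{F1}
(\cite{KK1}, Theorem 2.2 and its proof; \cite{K1}, Theorem 6.) Let $\X$ be a countable ultrahomogeneous structure of an at most countable relational language.

(a) The union of a non-empty chain of copies is a copy.

(b) If $\PX\neq\{X\}$, each maximal chain of $\X$ is isomorphic to a compact set of reals with a non-isolated minimum.
\end{fac}
By (a), if $\CL$ is a maximal chain of $\X$ and $x\in X$, then $\CL$ has a largest member omitting $x$. We denote it by $U_x$.

\begin{fac}[Graham and Rothschild \cite{GR}]\rm\label{F2}
Let $\Sigma$ be a finite alphabet with a distinguished letter $0$, and let $r,c\in\mathbb N$. There is $R$ such that for each $c$-colouring of $\Sigma^R$ there are disjoint non-empty sets $B_1,\dots,B_r\subset\{1,\dots,R\}$ with the following property. The colour of the word equal to $\sigma_j$ on $B_j$, for $j\leq r$, and to $0$ elsewhere depends only on the list of distinct non-zero letters of $\sigma_1\dots\sigma_r$, taken in the order of first appearance.
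\end{fac}
This is the theorem on parameter words over the alphabet $\{0\}$, applied once for each of the finitely many possible lists.

\section{Towers of copies}\label{S2}
In this section and the next, $\X$ is as in Theorem \ref{T2} and $X=\{x_n:n\in\omega\}$. For finite $F$, $\orb_F(x)$ is the orbit of $x$ under the automorphisms fixing $F$ pointwise. By ultrahomogeneity, any two copies containing $F$ are isomorphic by a map fixing $F$ pointwise (cf.\ \cite{LPSW}).

A {\it pair} is $\la U,W\ra$ with $U\subset W\subset X$. An isomorphism from $\la U,W\ra$ to $\la U',W'\ra$ is an isomorphism $W\to W'$ mapping $U$ onto $U'$. A {\it tower} is a family of pairs $\la U_i,W_i\ra$, indexed by a linear order, such that $W_i\subset U_j$ for $i<j$. It {\it captures} $x$ iff $x\in W_i\setminus U_i$ for some $i$. If a tower captures all points of $X$, then
\begin{equation}\label{E1}\textstyle
U_i=\bigcup_{j<i}W_j \quad\mbox{ and }\quad W_i=X\cap\bigcap_{j>i}U_j .
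\end{equation}
For finite towers $T,T'$ and a finite set $E\subset X$, we write $T'\leq_E T$ iff the index order of $T'$ extends that of $T$ and each pair $\la U_i,W_i\ra$ of $T$ is isomorphic to the $i$-th pair of $T'$ by a map fixing $E\cap W_i$ pointwise.

\begin{lem}\rm\label{L1}
Let $\CT_n$, $n\in\omega$, be families of finite towers, with $\CT_0\neq\emptyset$. Suppose that for each $T\in\CT_n$ and each finite $E$ there is $T'\in\CT_{n+1}$ which captures $x_n$ and satisfies $T'\leq_E T$. Then there are $T_n\in\CT_n$, with index orders $I_0\subset I_1\subset\cdots$, and a tower indexed by $\bigcup_n I_n$ which captures all points and whose $i$-th pair is isomorphic to that of $T_n$ whenever $i\in I_n$.
\end{lem}
\dok
We choose towers $T_n=\la\la U^n_i,W^n_i\ra:i\in I_n\ra$ and increasing finite sets $E_n$ such that $T_{n+1}\leq_{E_n}T_n$ and $T_{n+1}$ captures $x_n$. Let $\la U_i^*,W_i^*\ra$ be the $i$-th pair at the stage where $i$ first appears, and let $g_{i,n}:W_i^*\to W_i^n$ be the composition of the isomorphisms used since then. We put into $E_n$ the points $x_0,\dots,x_n$ and their images, where defined, under all $g_{i,n}$, $i\in I_n$.

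If $g_{i,n}(v)\in E_n$, then $g_{i,m}(v)=g_{i,n}(v)$ for all $m\geq n$. So the maps $g_{i,n}$ converge pointwise to an embedding $g_i$. Put $U_i=g_i[U_i^*]$ and $W_i=g_i[W_i^*]$. Each $u\in E_n\cap W_i^n$ belongs to $W_i$, and it belongs to $U_i$ iff it belongs to $U_i^n$. Hence every $x_n$ is captured. If $i<j$ and $u\in W_i$, then for large $n$ we have $u\in E_n\cap W_i^n\subset U_j^n$, so $u\in U_j$.
\kdok

We say that $\X$ {\it has jumps} iff it has a maximal proper copy. We say that $\X$ {\it has arcs} iff, for some copy $A$, the interval $[A,X]$ of $\PX$ has a maximal chain isomorphic to $[0,1]$. If some maximal chain of $\X$ has a jump, then $\X$ has jumps, since by Fact \ref{F1}(b) both ends of the jump are copies.

\begin{te}\rm\label{T3}
Let $K\subset\R$ be compact, with $\min K$ non-isolated. Suppose that $\X$ has jumps if $K$ has a jump, and that $\X$ has arcs if $K$ has non-empty interior. Then $K$ is isomorphic to a maximal chain of $\X$.
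\end{te}
\dok
For each of the two properties that is needed, fix a pair $\la A,X\ra$ witnessing it. We call these pairs {\it templates}.

First we realize $K\cap[a,b]$, for $a<b$ in $K$, as a maximal chain in an interval of $\PX$. A {\it piece} is a jump or a non-degenerate connected component of $K\cap[a,b]$, and it has the template of the corresponding kind. Let $l_i<r_i$ be the endpoints of the piece $i$. The intervals $(l_i,r_i)$ are disjoint, so the pieces form an at most countable linear order. Add a least index $0$, and write the resulting order as $\bigcup_n I_n$, where $I_0=\{0\}$ and at most one index is added at each step.

Let $\CT_n$ consist of the towers indexed by $I_n$ in which $U_0=\emptyset$, $W_0$ is a copy, the other pairs are isomorphic to their templates, $W_i=U_j$ for consecutive $i<j$, and the last $W_i$ is $X$. These towers capture all points. Suppose that $E$ is finite and a new index is to be inserted immediately after $j$. By ultrahomogeneity of $W_j$ there is a pair $\la A,W_j\ra$, isomorphic to the required template, with $E\cap W_j\subset A$. Insert this pair, and replace the pairs with indices $\leq j$ by their images under an isomorphism $W_j\to A$ fixing $E\cap W_j$. Thus Lemma \ref{L1} applies. Let $\la U_i,W_i\ra$ be the pairs of the tower it gives.

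For each piece $i$ take a maximal chain $\{A_t:t\in i\}$ in $[U_i,W_i]$, indexed isomorphically. For $t\in K\cap[a,b]$ outside all $(l_i,r_i)$ put
$$\textstyle A_t=W_0\cup\bigcup_{r_i\leq t}W_i .$$
By (\ref{E1}) the definitions agree at endpoints, and by Fact \ref{F1}(a) all $A_t$ are copies. Also $A_a=W_0$ and $A_b=X$. For $s<t$ the interval $[s,t]$ shares two points with some piece, so $A_s\subsetneq A_t$.

Let a copy $C\supset W_0$ be comparable with all $A_t$. If $U_i\subset C\subset W_i$ for some piece $i$, then $C$ is one of the $A_t$. Otherwise, for each piece either $W_i\subset C$ or $C\subset U_i$. As all points are captured, $C=A_t$ for $t=\sup(\{a\}\cup\{r_i:W_i\subset C\})$. So the chain is maximal in $[W_0,X]$.

Now take $\max K=a_0>a_1>\cdots$ in $K$, converging to $\min K$. We choose copies $X=B_0\supset B_1\supset\cdots$ and maximal chains in $[B_{n+1},B_n]$ isomorphic to $K\cap[a_{n+1},a_n]$, as above. Some template $\la A,X\ra$ is used for infinitely many $n$. Let $O$ be the orbit over $\emptyset$ of a point of $X\setminus A$. For each such $n$ the set $B_n\setminus B_{n+1}$ meets $O$. Applying an automorphism of $B_n$, we arrange that $B_{n+1}$ omits the first element of $O\cap B_n$. Then $\bigcap_n B_n$ misses $O$, so it contains no copy. Hence the union of our chains, together with $\emptyset$, is a maximal chain isomorphic to $K$.
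\kdok

\section{Skolem analysable structures}\label{S3}
By a {\it closure} we mean a finitary closure operator $\cl$ on $X$ which commutes with the automorphisms of $\X$. An embedding $f:\X\to\X$ agrees with an automorphism on each finite set, so $f[\cl(A)]=\cl(f[A])\cap f[X]$. Hence
\begin{equation}\label{E2}
f[\cl(A)]=\cl(f[A]),\quad\mbox{if } f[X]\mbox{ is closed.}
\end{equation}
A closure is {\it admissible} iff the closure of each copy is a copy. A point $x$ is {\it Skolem over} a finite set $F$, for $\cl$, iff $\cl(M\cup\{x\})$ is a copy for every copy $M\supset F$. In this case all points of $\orb_F(x)$ are Skolem over $F$.

Let $\cl^+$ be the closure whose closed sets are the $\cl$-closed sets $A$ containing every point which is Skolem over a finite subset of $A$. Put
$$\textstyle
\cl_0(A)=A,\qquad \cl_{\alpha+1}=\cl_\alpha^+,\qquad \cl_\lambda(A)=\bigcup_{\alpha<\lambda}\cl_\alpha(A)\ \mbox{ for limit }\lambda .
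$$
This increasing sequence stabilizes at a closure $\cl_\infty$. We call $\X$ {\it Skolem analysable} iff $\cl_\infty(\emptyset)=X$. (A different transfinite closure is used in \cite{LPSW} to describe intersections of copies.)

\begin{lem}\rm\label{L2}
Each $\cl_\alpha$ is admissible.
\end{lem}
\dok
Limit steps follow from Fact \ref{F1}(a). Let $\cl$ be admissible and $M$ a copy. By Fact \ref{F1}(a) and Zorn's lemma there is a maximal copy $N$ with $M\subset N\subset\cl^+(M)$. The set $\cl(N)$ and the sets $\cl(N\cup\{x\})$, for $x$ Skolem over a finite subset of $N$, are copies contained in $\cl^+(M)$. So they equal $N$, and $N=\cl^+(M)$.
\kdok

In \cite{KK1,KK2} jumps are avoided by placing the structure on $\Q$ so that certain initial segments with a maximum are not copies. The next lemma is an abstract counterpart of this idea. A pair $\la U,W\ra$ is {\it blocked} iff $U$ is a copy, $U\neq W$, and there is no copy $C$ with $U\subsetneq C\subset W$.

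\begin{lem}\rm\label{L3}
Let $\cl$ be a closure with $\cl(\emptyset)\neq X$. Suppose that for each finite $F$ and $x\notin\cl(F)$ there is a closed copy $N\supset F$ such that $\la N,\cl(N\cup\{x\})\ra$ is blocked. Then $\X$ has arcs.
\end{lem}
\dok
Let each $\CT_n$ consist of the finite towers of closed sets whose first pair is $\la\emptyset,\cl(\emptyset)\ra$, with index $0$, and whose other pairs are blocked. Suppose that such a tower does not capture $x$, and let $E$ be finite. Let $j$ be the last index with $x\notin W_j$. Let $B=U_{j'}$ if $j$ has a successor $j'$, and $B=X$ otherwise. Then $B$ is a closed copy containing $W_j\cup\{x\}$.

Put $F=E\cap W_j$. Since $x\notin\cl(F)$, the hypothesis gives a copy $N$, and $x\notin N$. Take isomorphisms $h:X\to B$ fixing $F\cup\{x\}$ and $f:X\to h[N]$ fixing $F$. Insert the pair $\la h[N],h[\cl(N\cup\{x\})]\ra$ after $j$, and replace the pairs with indices $\leq j$ by their $f$-images. By (\ref{E2}) the new tower is of the same kind. It captures $x$ and is $\leq_E$ the old one.

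Lemma \ref{L1} now gives a tower which captures all points and whose pairs with non-zero indices are blocked. There is an index $i\neq 0$, because $\cl(\emptyset)\neq X$. Extend $\{U_j:j\geq i\}$ to a maximal chain $\CL$ in $[U_i,X]$. Suppose that $C\subsetneq D$ is a jump of $\CL$, and take $x\in D\setminus C$. Then $x\in W_j\setminus U_j$ for some $j\geq i$, so $U_j\subsetneq D$. For $l>j$ we have $x\in U_l\setminus C$, so $D\subset U_l$. By (\ref{E1}), $D\subset W_j$, although the $j$-th pair is blocked. Thus $\CL$ has no jumps and, by Fact \ref{F1}(b), $\CL\cong[0,1]$.
\kdok

\begin{te}\rm\label{T4}
If $\X$ is Skolem analysable, all its maximal chains are Boolean. Otherwise $\X$ has arcs.
\end{te}
\dok
Let $\X$ be Skolem analysable, and let $A\subsetneq B$ belong to a maximal chain $\CL$. We look for a jump between them. As $\emptyset$ is not isolated and $B\cong\X$, we may assume that $A\neq\emptyset$ and $B=X$. Let $\alpha$ be least such that some $C\in\CL$ containing $A$ is not $\cl_\alpha$-closed. Then $\alpha=\beta+1$, and some $x\notin C$ is Skolem, for $\cl_\beta$, over a finite subset of $C$. Since $C\subset U_x$, the set $N=\cl_\beta(U_x\cup\{x\})$ is a copy. Each member of $\CL$ containing $x$ is $\cl_\beta$-closed, so it contains $N$. Thus $N\in\CL$, and $U_x\subsetneq N$ is a jump.

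Now let $\cl=\cl_\infty$ and $\cl(\emptyset)\neq X$. Suppose that $F$ is finite and $x\notin\cl(F)$. As $\cl^+=\cl$, the point $x$ is not Skolem over $F$. So there is a copy $M\supset F$ such that $W=\cl(M\cup\{x\})$ is not a copy. Let $N$ be a maximal copy with $M\subset N\subset W$. It is closed by Lemma \ref{L2}, $W=\cl(N\cup\{x\})$, and $\la N,W\ra$ is blocked. Hence Lemma \ref{L3} applies.
\kdok

Theorem \ref{T2} follows from Theorem \ref{T4} and from Theorem \ref{T3} with $K=[0,1]$.

\section{Maximal chains of copies of stable structures}\label{S4}
In this section and the next the language of $\X$ is finite. Then $\X$ is $\omega$-categorical, saturated, and has quantifier elimination. Its copies are its elementary substructures, and every relation invariant over a finite set is definable (see \cite{Hodg}). Also $\PX\neq\{X\}$, since $\X$ is isomorphic to its countable elementary extensions.

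In this section we work in $\X\eq$. We write $\acl$ for algebraic closure there, and $\rk$ for the U-rank over $\emptyset$. For a copy $M$ we have $\acl(M)=M\eq$.

\begin{fac}\rm\label{F3}
If $\X$ is stable, then its theory is

(a) $\omega$-stable, of finite rank;

(b) one-based: any $A$ and $B$ are independent over $\acl(A)\cap\acl(B)$;

(c) trivial: three sets pairwise independent over a set are independent over it.
\end{fac}
Here $\omega$-stability follows from quantifier elimination in a finite language. Finiteness of the rank and (b) are due to Cherlin, Harrington and Lachlan \cite{CHL}; see also \cite{Pil}. A non-trivial rank one type would give an infinite interpretable group, which is excluded by Macpherson \cite{Mac}. Triviality of these types implies (c) by Goode \cite{Goode}.

\begin{te}\rm\label{T5}
If $\X$ is stable, all its maximal chains are Boolean.
\end{te}
\dok
Let $A\subsetneq B$ be copies in a maximal chain $\CL$. A {\it core} of a point $x\in B\setminus A$ is an element of $\acl(x)\setminus U_x\eq$ of least rank. The ranks of cores are bounded by the rank of $X$. Choose $x\in B\setminus A$ with a core $e$ of the largest possible rank, and put $U=U_x$.

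\begin{cla}\rm\label{C1}
(a) If $U\subset S$, the type of $c$ over $S$ is isolated, and $c$ is independent from $S$ over $U$, then $c\in U\eq$.

(b) If $c$ and $e$ are dependent over $U$, then $e\in\acl(c)$.
\end{cla}
\dok
(a) The type is finitely satisfiable in $U\eq$, so the isolating formula has a solution $c_0\in U\eq$. Then $c$ and $c_0$ have the same type over $U$, and $c=c_0$.

(b) Suppose that $\acl(e)\cap\acl(c)\subset U\eq$. Put $P=\acl(e)\cap U\eq$ and $Q=\acl(c)\cap U\eq$. By Fact \ref{F3}(b), each of $e,c$ is independent from $U$ over $P\cup Q$. Since $\acl(e)\cap\acl(c)\subset P\subset\acl(e)$, the elements $e,c$ are independent over $P$. As $Q\subset\acl(c)$, they are independent over $P\cup Q$ too. By triviality they are independent over $U$, a contradiction.

So there is $e_0\in(\acl(e)\cap\acl(c))\setminus U\eq$. As $e$ is a core, $\rk e_0\geq\rk e$. Thus $e\in\acl(e_0)\subset\acl(c)$.
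\kdok

Let $V=\bigcap\{C\eq:x\in C\in\CL\}$. Starting from $U\cup\{e\}$, add elements of $V$ one at a time, transfinitely, as long as there is a new element whose type over the current set is isolated. The resulting set $S\subset V$ is algebraically closed. It is constructible, hence atomic, over $U\cup\{e\}$.

We show that every non-empty $S$-definable subset of $X$ meets $S$. Otherwise, as isolated types are dense and $S\subset B\eq$, there is $y\in B\setminus S$ whose type over $S$ is isolated. By the choice of $S$ we have $y\notin V$. Therefore $y\in B\setminus A$ and $S\subset U_y\eq$. Let $e'$ be a core of $y$. Then $e'\notin S$, and its type over $S$ is isolated. By Claim \ref{C1}(a), $e'$ and $S$ are dependent over $U$. So Fact \ref{F3}(b) gives
$$c\in(\acl(e')\cap S)\setminus U\eq .$$
The type of $c$ over $U\cup\{e\}$ is isolated. By both parts of Claim \ref{C1}, $e\in\acl(c)\subset\acl(e')$. But $e'\notin\acl(e)$, so $\rk e'>\rk e$, contrary to the choice of $e$.

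By the Tarski--Vaught test $N=S\cap X$ is a copy. A tuple representing $e$ can be chosen in $S$, one coordinate at a time, so $U\subsetneq N$. Every member of $\CL$ containing $x$ contains $N$. Hence $N\in\CL$, and $U\subsetneq N$ is a jump between $A$ and $B$.
\kdok

In particular a stable $\X$ has jumps, and Theorem \ref{T3} gives (I) of Theorem \ref{T1}.

\section{Maximal chains of copies of unstable structures}\label{S5}
Let $k\geq 2$ bound the arities of the language. Single letters may now denote finite tuples, and a tuple {\it lies in} a set iff all its entries do. We write $\theta(\X,a)$ for the set defined by $\theta(\cdot,a)$.

A definable set $D\subset X^n$ is {\it stable} iff there are no formula $\varphi$, $a_i\in D$ and tuples $b_j$, for $i,j\in\omega$, with $\varphi(a_i,b_j)\Leftrightarrow i\leq j$. Since the language is finite, this holds iff, over each countable set of parameters, only countably many complete types contain $D$ (\cite{She}, II.2). Counting types, we see that stable sets are closed under definable subsets, projections and finite unions. In the same way, $\orb_F(ab)$ is stable whenever $\orb_F(a)$ and $\orb_{Fa}(b)$ are. Consequently
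$$\scl(A)=\{x\in X:\orb_F(x)\mbox{ is stable for some finite }F\subset A\}$$
is a closure. For finite $F$ the set $\scl(F)$ is definable and stable, and a tuple lies in it iff its orbit over $F$ is stable.

A set $D$ {\it shatters} $b_1,\dots,b_m$ by a formula $\varphi$ iff its elements realize all $2^m$ patterns of truth values of the instances of $\varphi$ with parameters $b_1,\dots,b_m$. By compactness,
\begin{equation}\label{E3}
\mbox{for a stable set $D$ and a fixed $\varphi$, such $m$ are bounded.}
\end{equation}

The following is an analogue, for stable sets, of Neumann's separation lemma.

\begin{lem}\rm\label{L4}
Let $F$ be finite. For $l\leq p$, let $\theta_l(\X,a)$ be stable and let $c_l$ be a tuple not lying in $\scl(F)$. Then there is $a'\in\orb_F(a)$ such that $\neg\theta_l(c_l,a')$ for all $l$.
\end{lem}
\dok
Put $P=\orb_F(a)$. There are no infinite sequences $u_i$ and $a_j\in P$ with $\theta_l(u_i,a_j)\Leftrightarrow i\leq j$. Indeed, $u_0,\dots,u_n$ would belong to $\theta_l(\X,a_n)$, a conjugate of $\theta_l(\X,a)$, and by compactness the latter set would be unstable. So the space of complete $\{\theta_l:l\leq p\}$-types $q(v)$ over $X$ consistent with $v\in P$ is countable and compact. Its last non-empty Cantor--Bendixson derivative $Q$ is finite and invariant over $F$.

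For $q\in Q$, the set $E_{q,l}=\{u:\theta_l(u,v)\in q\}$ is covered by finitely many sets $\theta_l(\X,a')$ with $a'\in P$. Otherwise we could alternately choose $u_i\in E_{q,l}$ outside $\bigcup_{j<i}\theta_l(\X,a_j)$ and $a_i\in P$ satisfying $\bigwedge_{h\leq i}\theta_l(u_h,v)$, which was just excluded.

If the lemma fails, then $c_l\in E_{q,l}$ for some $l$ and $q\in Q$. By invariance $\orb_F(c_l)\subset\bigcup_{q\in Q}E_{q,l}$. So this orbit is stable, a contradiction.
\kdok

A definable set $D\subset X$ {\it has stable witnesses} iff for each formula $\psi(y,w)$ with parameters there is a finite set $C$ with the following property: if $y$ lies in $D$ and $\exists w\,\psi(y,w)$, then some such $w$ lies in $\scl(Cy)$.

\begin{lem}\rm\label{L5}
Let $\cl$ be a closure such that $\cl(A)\subset\scl(A)$ for all $A$. If $x$ is Skolem over $F$ for $\cl$, then $D=\orb_F(x)$ has stable witnesses.
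\end{lem}
\dok
Let $F'\supset F$ be a finite set containing the parameters of $\psi$. For finite $C\supset F'$, the tuples $y$ at which $C$ fails form a $C$-definable set, which decreases as $C$ grows. Suppose that all these sets are non-empty. Then some tuple in a countable elementary extension of $\X$ belongs to all of them. This extension is isomorphic to $\X$ over $F'$. So in $\X$ there are a copy $M\supset F'$ and a tuple $y$ in $D$ at which every finite $C\subset M$ fails.

Adding the entries of $y$ one by one, we see that $\cl(My)$ is a copy, hence an elementary substructure. So it contains a witness for $\psi(y,w)$. This witness lies in $\scl(Cy)$ for some finite $C\subset M$, a contradiction.
\kdok

\begin{te}\rm\label{T6}
A definable set $D\subset X$ with stable witnesses is stable.
\end{te}
\dok
Suppose not. Then there are a formula $\varphi(y,w)$ without parameters and an indiscernible sequence $\la y_t:t\in\Q\ra$ in $D$ such that, for every $s$, the set
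$$\{\varphi(y_t,w):t<s\}\cup\{\neg\varphi(y_t,w):t\geq s\}$$
is consistent. We follow Shelah's division into the strict order property and the independence property (\cite{She}, II.4).

\vspace{2mm}\noindent
{\bf Case I:} some finite pattern of truth values of the formulas $\varphi(y_t,w)$ is inconsistent.
This pattern is obtained from a consistent one, with the true values first, by successively changing an adjacent pair (true, false) to (false, true). Consider a step at which consistency is lost, and let $\chi(w)$ be the conjunction of the conditions at the other positions. Put $S_y=\{w:\chi(w)\wedge\varphi(y,w)\}$. By indiscernibility, the sets $S_{y_t}$ strictly decrease as $t$ runs through an interval. So there is a definable strict partial order on $D$ with a chain of type $\Q$.

Write $y\ll y'$ iff there is a chain of type $\Q$ above $y$ and below $y'$. This relation is invariant over a finite set, hence definable. It is non-empty, transitive and dense. Take $C$ for the formula $y\ll w\ll y'$, and fix $y\ll z_0$. Recursively choose $z_{n+1}\in\scl(Cyz_n)$ with $y\ll z_{n+1}\ll z_n$. The stable set $\scl(Cyz_0)$ then contains an infinite chain, a contradiction.

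\vspace{2mm}\noindent
{\bf Case II:} all finite patterns are consistent.
We play Ramsey theory against the bound on arities, as Macpherson \cite{Mac} did to exclude groups. For $p=\la y,y'\ra$ let $\varphi^*(p,w)$ be $\varphi(y,w)\wedge\neg\varphi(y',w)$.

The $j$-th {\it column} of a finite tuple of points of $\Q^r$ is the tuple of their $j$-th coordinates. Its {\it shape} is its quantifier-free type in $\la\Q,<\ra$. The {\it trace} of the tuple is the list of the distinct shapes of its non-constant columns, in the order of first appearance. The trace of a tuple determines the traces of its subtuples, in which we allow repetitions.

\begin{cla}\rm\label{C2}
There are tuples $w_\e$, for $\e\in\bigcup_{r\geq1}\Q^r$, such that:

(i) the type of $\la w_{\e^1},\dots,w_{\e^k}\ra$, for $\e^1,\dots,\e^k\in\Q^r$, depends only on the trace of $\la\e^1,\dots,\e^k\ra$, and not on $r$;

(ii) for each $r$ there are a formula $\theta$ and tuples $q_{j,t}$, for $j\leq r$ and $t\in\Q$, of lengths independent of $t$, such that the tuples $q_\e=\la q_{1,\e_1},\dots,q_{r,\e_r}\ra$, $\e\in\Q^r$, all have the same type, and $\theta(\X,q_\e)$ is a stable set containing $w_\e$;

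(iii) for all $j\leq r$ and $t\in\Q$ there is $p$ such that $\varphi^*(p,w_\e)\Leftrightarrow\e_j=t$, for all $\e\in\Q^r$.
\end{cla}
\dok
Fix $R$, and take the finite set $C$ for the formula $\bigwedge_{j\leq R}\varphi^*(p_j,w)$. Choose a $C$-indiscernible sequence in $D$ on which all patterns are consistent, indexed by $\{1,\dots,R\}\times\Q\times\{0,1\}$ with the lexicographic order. Let $p_{j,t}$ be the pair of its terms with indices $\la j,t,0\ra$ and $\la j,t,1\ra$, and put $q_{j,t}=Cp_{j,t}$. For $\e\in\Q^R$ choose $w_\e$ in $\scl(q_\e)$ satisfying $\bigwedge_j\varphi^*(p_{j,\e_j},w)$. Then (ii) holds in dimension $R$, with $\theta(w,q_\e)$ saying that $w$ lies in $\scl(q_\e)$. By the product Ramsey theorem and compactness, we may assume that the type of any finite sequence of tuples $w_\e q_\e$ depends only on the sequence of shapes of the columns of their indices.

In particular, the truth value of $\varphi^*(p_{j,t},w_\e)$ is the same for all $t>\e_j$. Suppose that it is true. Then $\varphi(\cdot,w_\e)$ alternates infinitely often on the terms with indices $\la j,t,i\ra$, $t>\e_j$. These terms form a sequence indiscernible over $q_\e$. So $\theta(\X,q_\e)$ shatters any finite number of them, contrary to (\ref{E3}). The same argument applies to $t<\e_j$. This gives (iii) in dimension $R$.

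Let $\Sigma$ be the set of shapes of $k$-tuples, with $0$ the constant shape. The types over $\emptyset$ of the tuples $\la w_{\e^1},\dots,w_{\e^k}\ra$ define a colouring of $\Sigma^R$. The number of colours is bounded independently of $R$, because the length of $w$ is fixed. Given $r\geq|\Sigma|$, take $R$ and $B_1,\dots,B_r$ from Fact \ref{F2}. Restrict the family to those $\e$ which are constant on each $B_j$ and zero elsewhere. We obtain a family indexed by $\Q^r$ which satisfies (ii) and (iii), and in which the type of a $k$-tuple is a function $\tau_r$ of the trace.

There are only finitely many possible functions $\tau_r$, so one of them occurs for infinitely many $r$. Setting surplus coordinates equal to zero, we obtain families with this function in all dimensions.
\kdok

An atomic formula involves at most $k$ of the tuples $w_\e$. So (i) and quantifier elimination give:

\vspace{1mm}
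(iv) {\it if the corresponding $k$-subtuples of two finite tuples of indices have equal traces, then the two associated tuples of $w$'s have the same type.}

\begin{cla}\rm\label{C3}
Let $r=k+2$. There is a finite non-empty set $\Delta\subset\Q^r$, each member of which has a positive coordinate, such that $w_{\bar 0}$ lies in $\scl(w_\delta:\delta\in\Delta)$, where $\bar 0$ is the origin of $\Q^r$.
\end{cla}
\dok
Take $\theta$ and $q_{j,t}$ from (ii). By (\ref{E3}) there is $m$ such that no set $\theta(\X,q_\e)$ shatters $m$ tuples by $\theta$. Let $n$ be large. Choose $Z\subset\{1,\dots,n\}^r$ on which the sum of the coordinates is constant, with $|Z|\geq n^{k+1}/r$. It is enough to find $\e\in Z$ such that $w_\e$ lies in $\scl(w_\delta:\delta\in Z\setminus\{\e\})$. By (iv), the set $\Delta=\{\delta-\e:\delta\in Z\setminus\{\e\}\}$ is then as required.

Suppose that there is no such $\e$. Let $a$ be the concatenation of the $q_{j,t}$ for $j\leq r$ and $t\in\{1,\dots,n\}$. Its length is $O(n)$. Write $\theta(w,q_\e)$ as $\theta_\e(w,a)$. For each $H\subset Z$, Lemma \ref{L4}, applied over the entries of the $w_\delta$, $\delta\in H$, gives a conjugate $a_H$ of $a$ such that
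$$\theta_\e(w_\e,a_H)\Leftrightarrow\e\in H,\quad\mbox{ for all }\e\in Z .$$

To each sequence $H_1,\dots,H_m$ of subsets of $Z$ assign the complete type of $\la a,a_{H_1},\dots,a_{H_m}\ra$. For each $\e\in Z$, this type determines which patterns of truth values of $\theta_\e(w,a_{H_1}),\dots,\theta_\e(w,a_{H_m})$ are realized by some $w\in\theta_\e(\X,a)$. There are at most $2^m-1$ such patterns. One of them, realized by $w_\e$, records which of the sets $H_l$ contain $\e$. So each type is assigned to at most $(2^m-1)^{|Z|}$ of the $2^{m|Z|}$ sequences. We obtain at least
$$(1-2^{-m})^{-n^{k+1}/r}$$
types of tuples of length $O(n)$. By quantifier elimination there are at most $2^{O(n^k)}$ such types. For large $n$ this is a contradiction.
\kdok

We now iterate this dependence until no $k$-ary relation can detect it. Let $T=\Delta^{\leq k}$ be the tree of sequences from $\Delta$ of length at most $k$, with root $\emptyset$ and set of leaves $\Delta^k$. Call $f:T\to\Q$ {\it good} iff, for each non-leaf $\nu$, the tuple $\la f(\nu),\la f(\nu\delta):\delta\in\Delta\ra\ra$ is constant or has the shape of a column of $\la\bar0,\la\delta:\delta\in\Delta\ra\ra$. For $j\leq r$ the function
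$$f_j(\delta^1\dots\delta^l)=\delta^1_j+\dots+\delta^l_j$$
is good, and gives the shape of the $j$-th column at every non-leaf.

For each non-empty set $S$ of fewer than $k$ leaves there is a good $f_S$ equal to $0$ at the root and to $1$ on $S$. To see this, count the initial segments of length $l$ of members of $S$. Their number is non-decreasing in $l$ and lies between $1$ and $k-1$. So it is the same for some $l$ and $l+1\leq k$. Each such segment $\nu$ of length $l$ therefore has a unique continuation $\nu\gamma$ towards $S$. Choose $j$ with $\gamma_j>0$, and let $f_S$ have the value $\delta_j/\gamma_j$ on $\nu\delta$ and all its extensions, for each $\delta\in\Delta$. Do this for each such $\nu$, and let $f_S$ be $0$ on all remaining nodes.

Let $\xi_\nu$ be the point whose coordinates are $f_1(\nu),\dots,f_r(\nu)$, followed by all the $f_S(\nu)$ in a fixed order. For each non-leaf $\nu$, the tuple $\la\xi_\nu,\la\xi_{\nu\delta}:\delta\in\Delta\ra\ra$ has the same trace as $\la\bar0,\la\delta:\delta\in\Delta\ra\ra$. By (iv) and Claim \ref{C3}, $w_{\xi_\nu}$ lies in $\scl(w_{\xi_{\nu\delta}}:\delta\in\Delta)$. Since $\scl$ is a closure, the orbit $O$ of $w_{\xi_\emptyset}$ over $\la w_{\xi_\nu}:\nu\in\Delta^k\ra$ is stable.

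Finally, let $m$ be arbitrary. Append $m$ coordinates equal to $1$ to each $\xi_\nu$, $\nu\in\Delta^k$, and append any $v\in\{0,1\}^m$ to $\xi_\emptyset$. Consider a $k$-tuple formed from the root and the leaves. A new column is either constant on it, or is $0$ at the root and $1$ on a non-empty set $S$ of fewer than $k$ leaves. In the second case it repeats the column given by $f_S$. So no trace of a $k$-tuple changes.

By (iv), the $2^m$ tuples $w_{\xi_\emptyset v}$ all belong to one conjugate of $O$, defined over the tuples indexed by the extended leaves. By (iii), applied to the $m$ new coordinates, this conjugate shatters $m$ pairs by $\varphi^*$. Hence so does $O$, for every $m$. This contradicts (\ref{E3}).
\kdok

\begin{te}\rm\label{T7}
If $\X$ is unstable, then $\X$ has arcs.
\end{te}
\dok
We show by induction that $\cl_\alpha(A)\subset\scl(A)$ for all $A$. Only the successor step needs an argument. If the inclusion holds for $\alpha$, then $\scl(A)$ is $\cl_\alpha$-closed. By Lemma \ref{L5} and Theorem \ref{T6}, it also contains every point which is Skolem, for $\cl_\alpha$, over one of its finite subsets. So it is $\cl_{\alpha+1}$-closed.

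As $\X$ is unstable, $X$ is not a stable set. Thus $\cl_\infty(\emptyset)\subset\scl(\emptyset)\neq X$, and Theorem \ref{T4} applies.
\kdok

If an unstable $\X$ has jumps, Theorems \ref{T7} and \ref{T3} give (II) of Theorem \ref{T1}. If it has none, then no maximal chain has a jump, and Fact \ref{F1}(b) gives (III). This completes the proof of Theorem \ref{T1}.

\section{Maximal chains of copies of a tree and of a group}\label{S6}

\begin{rem}\rm\label{R1}
Case (III) occurs. Let $\X$ be the Fra\"{\i}ss\'e limit of the finite meet-trees. It is the unique countable dense meet-tree without a least element in which each node has infinitely many open cones above it. The subtree generated by a set consists of the pairwise meets of its elements. So $\X$ is ultrahomogeneous in the language with the single relation $x\wedge y\leq z\wedge u$, and it is unstable.

Let $M$ be a proper copy and $x\notin M$. As $M$ is closed under meets, it meets at most one open cone above $x$. Deleting another of these cones from $X$, we obtain a proper copy containing $M\cup\{x\}$. So there is no maximal proper copy, and every maximal chain of $\X$ is isomorphic to $[0,1]$.
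\end{rem}

\begin{rem}\rm\label{R2}
Theorem \ref{T1} does not extend to $\omega$-categorical structures. Let $G$ be the direct sum of $\omega$ copies of $\Z/4\Z$, with a relation for each orbit of tuples. It is ultrahomogeneous and totally categorical, hence stable, and its copies are the subgroups isomorphic to $G$. A copy is a direct summand, with a free complement, in any larger copy. So it has index at least $4$ there, and the copies of index $4$ in $G$ are maximal.

Let $\cl(A)$ be the subgroup generated by $A$, let $F$ be finite, and let $x\notin\cl(F)$. Then $x\notin H=\cl(F\cup\{2x\})$. As $\Z/4\Z$ is self-injective, there is a homomorphism $\lambda:G\to\Z/4\Z$ vanishing on $H$, with $\lambda(x)=2$. Its graph is a copy in $G\oplus\Z/4\Z$ which contains $H$ and omits $x$. This group is isomorphic to $G$ over $H\cup\{x\}$, so $G$ itself has a copy $N\supset H$ omitting $x$. The index of $N$ in $\cl(N\cup\{x\})$ is $2$, so this pair is blocked. By Lemma \ref{L3} and Theorem \ref{T3}, every compact set of reals with a non-isolated minimum is isomorphic to a maximal chain of $G$.

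In an infinite language an unstable structure can also have only Boolean maximal chains. Take the disjoint union of an infinite pure set and $\la\omega,<\ra$, with each point of $\omega$ named by a unary relation. Its poset of copies is that of the pure set. We do not know whether there is an $\omega$-categorical example of this kind.
\end{rem}

\end{document}
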